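# Persistent activity and Griffiths phase of the Greenberg-Hastings neuronal model on Watts-Strogatz networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Greenberg-Hastings neuronal model with quenched exponential weights on partially rewired Watts-Strogatz networks of fixed degree, as the spontaneous activation probability $r_1$ tends to zero. Cooperative activations and random refractory times are treated without approximation. We prove that the order parameter stays bounded away from zero whenever the supra-threshold synapses percolate. For mean degree 12 and rewiring probability 0.6, this places the absorbing transition above the threshold $T=0.193$, so the reported critical point $T\simeq0.1916$ lies inside the active phase. We also prove that the inactive phase is a Griffiths phase, and obtain its decay and response exponents to leading order at large $T$. For fast recovery, mean field Directed Percolation exponents are excluded at the transition itself.

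## I. Introduction

Finite size scaling is the usual way of locating an absorbing phase transition and assigning it a universality class. With quenched disorder the method can mislead, because the long time behaviour may be governed by regions too rare to appear in a simulation. In this article we derive rigorous bounds for a neuronal model in which this happens.

The Greenberg-Hastings (GH) automaton [1] with weighted synapses and an activation threshold $T$ is widely used for large-scale brain dynamics [2,3]. Almeira, Martin, Chialvo and Cannas [4] simulated it on Watts-Strogatz (WS) networks and found that a size dependent susceptibility peak emerges as $r_1\to0$. For $\langle k\rangle=12$ and $\pi=0.6$, three methods gave $T_c=0.1916(2)$, $0.1913(4)$ and $0.1918(4)$. The exponents matched no known class, whereas a mean field approximation predicts Directed Percolation (DP), as in the Kinouchi-Copelli model [5]. They also saw a response $f_a\sim r_1^{1/\delta_h}$ with a threshold dependent $\delta_h$, and suggested rare regions as the cause.

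Rare regions are known to produce Griffiths phases in the contact process [6–8], and we use the same balance between the probability of a region and its lifetime. A threshold rule can also cause slow decay, although simulations indicate that this mechanism fails on random regular networks [9]. The role of cycles in sustaining GH activity is well established [10,11], and Durrett and Neuhauser [12] deduced persistence of a lattice epidemic with regrowth from percolation of a single outbreak. These results do not cover the present model, which is not monotone: an extra stimulus can destroy activity.

We obtain three results, for every recovery probability $0<r_2<1$. First, the active phase extends at least to the percolation threshold of the strong synapses, beyond all three estimates above. Second, re-entrant circuits prevent exponential relaxation at any $T$. Third, a general bound on the lifetime of a finite network shows that these circuits give the correct exponents to leading order at large $T$.

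Section II defines the model. Section III treats the active phase and the reported finite size exponents, and section IV treats rare regions. Section V discusses what remains open.

## II. The Model

Each neuron is quiescent, excited or refractory ($x_i=0,1,2$), and it *fires* at time $t$ if $x_i(t)=1$. Updates are parallel. A quiescent neuron fires at $t+1$ if

$$\sum_jW_{ij}\,\delta(x_j(t),1)>T,\tag{1}$$

and otherwise with probability $r_1$. Excited neurons become refractory, and refractory neurons become quiescent with probability $r_2$. We realise the noise by giving each neuron, at each time, independent *spontaneous* and *recovery coins* with success probabilities $r_1$ and $r_2$.

The weights are symmetric, independent and exponential with rate $\lambda$ ($\lambda=12.5$ in numerical values). An edge is *strong* if $W_{ij}>T$. We write

$$p=e^{-\lambda T},\qquad q=1-r_2,\qquad \kappa=\ln(1/q).$$

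The network follows the original WS rule [13]. Each site $i$ of a ring owns $R=k/2$ *slots* $(i,i+j)$, $1\le j\le R$. A slot is kept with probability $1-\pi$. Otherwise its end $i+j$ moves to a uniformly chosen site, giving a shortcut that is *outgoing* at $i$ and *incoming* at the other end. We assume $k\ge6$, $0<\pi<1$ and $0<r_2<1$.

As $N\to\infty$, any fixed neighbourhood of a random site converges in law to that of the root $o$ of the following graph $\mathcal G$ [14]. A *full ring* is a copy of $\mathbb Z$ with slots kept or rewired as above. A *reduced ring* lacks one uniformly chosen slot of its origin. Start from a full ring with origin $o$. Each rewired slot leads to the origin of a new full ring, and each site receives a Poisson$(\pi R)$ number of shortcuts from the origins of new reduced rings. The construction is repeated in every ring, so each shortcut is a bridge.

Initial states are independent and identically distributed, with a positive probability of being excited and a probability $g>0$ of being quiescent. Influence travels at most one edge per step, so the mean fraction $\langle a(t)\rangle$ of excited neurons converges to

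$$\rho(t)=\Pr(o\text{ fires at time }t).$$

The order parameter $f_a$ is the long time average of $\rho(t)$. Our bounds hold for both its upper and lower limits. For $r_1>0$ they are derived at fixed finite times from arbitrary initial states, so they also hold if the stationary state is reached first and $N\to\infty$ afterwards.

We define $T_c$ as the supremum of the thresholds at which $f_a$ does not vanish as $r_1\to0$. For $r_1=0$, $P_{sur}(t)$ is the probability that activity started at $o$ in a quiescent network is still present at time $t$. Constants $C$ never depend on $t$ or $r_1$.

## III. Absorbing behaviour with vanishing spontaneous activity

Let $T_p$ be the threshold below which the strong edges of $\mathcal G$ percolate.

**Result 1.** *For every $T<T_p$ there are $f_*,r_*>0$ such that $f_a\ge f_*$ for all $0\le r_1\le r_*$. Hence $T_c\ge T_p$. For $k=12$ and $\pi=0.6$, $T_p>0.193$.*

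Survival from a single seed is immediate for $T<T_p$, because every neuron in the strong cluster of the seed eventually fires. A positive density at late times needs more, since a single wave leaves nothing behind it.

### A. Percolation of the strong synapses

A slot is a strong ring edge with probability $u=(1-\pi)p$ and a strong shortcut with probability $v=\pi p$. The clusters formed by strong ring edges are finite, and strong shortcuts join them into a two-type branching process (compare Ref. [15]).

Let $S$ and $S'$ be the mean size of the cluster of the origin in a full and in a reduced ring. Let $Y$ be its mean number of independent cycles in a reduced ring. The mean offspring numbers are as follows.

- Incoming shortcuts give $vRS$ reduced offspring to a full cluster and $vRS'$ to a reduced one.
- A full cluster has $v\sum_{i,j}\Pr(0\leftrightarrow i\mid (i,i+j)\text{ absent})=vRS'$ full offspring, by translation invariance.
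- A reduced cluster with $n$ sites and $y$ independent cycles owns $(R-1)n-y$ slots that are neither strong ring edges nor the missing slot. It therefore has $vX$ full offspring, with $X=[(R-1)S'-Y]/(1-u)$.

Percolation occurs exactly when the largest eigenvalue

$$\Lambda=vRS'+v\sqrt{RSX}\tag{2}$$

exceeds one.

To bound $\Lambda$ for $k=12$, explore the ring cluster breadth first, testing only slots that lead to undiscovered sites. Let $Q$ count the ordered pairs $(i,j)$ of sites within distance $R$ such that $j$ is already discovered when $i$ is processed and is not its parent. A cluster of $n$ sites uses $k_0+11(n-1)-Q$ tests, where $k_0=12$ in a full ring and $11$ in a reduced one. Each test succeeds with probability $u$, so

$$\langle n\rangle=S_0-\frac{u\langle Q\rangle}{1-11u},\qquad S_0=1+\frac{k_0u}{1-11u}.$$

Each pair counted by $Q$ closes a cycle of slots, of length $\ell\ge3$. Its other $\ell-1$ slots are strong, and a disjoint strong path joins it to the origin. The expected number of strong self-avoiding paths from the origin is at most $S_0$.

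For a given cycle and attachment site there are $\ell$ choices of closing slot. A slot counts in both orders only if the depths of its ends differ by at most one. This holds for at most two choices, and for just one in a triangle.

Let $N_\ell$ be the number of $\ell$-cycles of slots through a site. Sites at distance $w$ have $11-w$ common neighbours for $w\le6$, and $13-w$ for $7\le w\le12$. Hence $N_3=45$, $N_4=380$ and $N_\ell\le\frac12\cdot12\cdot11^{\ell-3}\cdot10$. It follows that $u\langle Q\rangle\le S_0\Gamma$, with

$$\Gamma=180u^3+2280u^4+60u^3\sum_{j\ge2}(j+5)(11u)^j.\tag{3}$$

Counting cycles in the same way gives $Y\le S_0\Gamma/4$.

Take $\pi=0.6$ and $p=0.0895$, so that $T=0.19308\ldots$, $u=0.0358$ and $v=0.0537$. Then $\Gamma<0.0174$, which gives $S>1.659$, $S'>1.602$, $Y<0.008$ and $X>8.29$. Thus

$$\Lambda>0.0537\,(9.612+9.083)>1.003,$$

and $T_p>0.193$.

### B. Valves, circuits and relays

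Call an edge *half* if $T/2<W_{ij}<2T/3$. In the structures below, the unspecified edges at each neuron are required to have total weight below $T/3$, so they never affect whether it fires.

A *valve* occupies four consecutive sites $0,1,2,3$. The *twins* $0,1$ have strong edges to the *inlet* $3$ and half edges to the *outlet* $2$. Waves can cross from inlet to outlet by cooperative activation, but never backwards.

A *circuit* is a valve together with the strong path

$$2,4,\dots,2h,\;2h+1,2h-1,\dots,3\qquad(h\ge2).$$

It has $L+1$ neurons, where $L=2h+1$. A wave started at the outlet circulates with period $L$, provided every neuron recovers within $L-2$ attempts after each firing. Each such recovery fails with probability $q^{L-2}$.

A *relay* occupies three full rings joined by strong outgoing shortcuts:

1. An *exit valve* has its outlet at the root. This outlet may also carry a shortcut by which the root is reached.
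2. The inlet of the exit valve is joined to the outlet of a circuit.
3. That outlet is also joined to the outlet $z$ of an *entrance valve*.
4. The inlet of the entrance valve is joined to the root of an unconditioned copy $\mathcal G'$ of $\mathcal G$.

The root of $\mathcal G$ carries a relay with some probability $\varrho_L>0$.

Simultaneous firing of the entrance twins is a *pulse*, and simultaneous firing of the exit twins is an *emission*. The *core* consists of $z$, the circuit, and the inlet and twins of the exit valve, in all $n=L+5$ neurons.

The valves give two independence properties. Pulses do not depend on the core, which is affected from outside only through pulses. Emissions do not depend on the exit outlet or on anything beyond it.

### C. Persistence of the activity

Put $J_t=\{t-L+1,\dots,t+4\}$.

*Step 1: a relay remembers a pulse.* Fix the initial state and the pulse sequence, and suppose there is a pulse in $[t-\tau,t]$, where $t-\tau\ge4n$. Suppose no spontaneous coin of the core succeeds in $[t-\tau-4n,t+4]$. We show that an emission occurs in $J_t$ with probability at least

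$$c_Le^{-\eta\tau},\qquad \eta=-2\ln(1-q^{L-2}),\tag{4}$$

where $c_L>0$ does not depend on $\tau$.

Let $s$ be the last pulse up to time $t$, and $s_1$ the first pulse in $[s-4n,s]$. Put $s^*=s_1$ if $s_1\ge s-2n$, and $s^*=s$ otherwise. Require all recovery coins of the core to fail from $s-4n$ to $s^*-2$ and to succeed at $s^*-1$.

While they fail, no core neuron fires twice, so the core falls silent within $n$ steps unless a pulse fires $z$. In the first case no pulse occurs in $[s-4n,s^*)$. In the second, $z$ is not quiescent from $s_1+1$ on, so later pulses have no effect. Either way the core is silent at $s^*-1$ and entirely quiescent at $s^*$.

The pulse at $s^*$ now launches a wave in the circuit. Require also that the recovery coins of $z$ fail from $s^*$ to $s$, which blocks the remaining pulses. So far the number of prescribed coins is bounded in terms of $L$.

Finally, require the other $L+4$ core neurons to recover within $L-2$ attempts after each firing. Emissions then occur at the times $s^*+4+jL$ up to $t+4$, since pulses after $t$ arrive too late to alter them. The last one lies in $J_t$. At most $2\tau+C$ recoveries are needed, which proves (4).

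*Step 2: an emission produces a pulse downstream.* Suppose a relay inside $\mathcal G'$ emits in $J_{t'}$. Let $i_0,\dots,i_m$ be a strong path from its exit outlet to the inlet of our entrance valve, with $m\le D+1$. Set $t_{-1}=t'-L+1$, and let $t_j$ be the last time before $t_{j-1}$ at which the recovery coin of $i_j$ succeeds.

Whatever the rest of the network does, $i_j$ fires in $[t_j,t'+5+j]$. Indeed, by induction it receives a supra-threshold input at some time $t''\in[t_{j-1},t'+4+j]$. If it has not fired in $[t_j,t'']$, it is quiescent at $t''$ and fires at $t''+1$.

The differences $t_{j-1}-t_j$ are geometric with mean $1/r_2$. By Markov's inequality, with probability at least $1/2$ the inlet fires in $[t_e+1,t'+D+6]$, where

$$t_e=t'-L-\lceil2(D+2)/r_2\rceil.$$

Require the recovery coins of both entrance twins to succeed at $t_e$, $t_e+1$ and $t_e+2$, and exclude their spontaneous firing from $t_e$ to $t'+D+7$. Let $t''$ be the first firing of the inlet after $t_e$, and put $\bar t=\min(t_e+2,t''-1)$. The inlet does not fire in $[\bar t-1,t''-1]$, because $t''$ is first and successive firings are at least three steps apart. So neither twin fires in $[\bar t,t'']$, and both are quiescent at $t''$. A pulse follows, within $[t_e,t'+D+7]$.

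*Step 3: recursion.* Call a neuron a *station* if it is joined to the root by a strong path ending with an outgoing shortcut. Its generation is the number of outgoing shortcuts on the path. Behind each station lies an independent copy of $\mathcal G$. The mean size of the first generation is

$$vRS'+\frac{v^2RSX}{1-vRS'},$$

or infinite if $vRS'\ge1$. It exceeds one when $\Lambda>1$.

Keep only stations within $d_0$ strong edges of their predecessor, with $d_0$ so large that the mean $M$ still exceeds one. Let $B$ be the number of retained stations of generation $j$ in $\mathcal G'$ that carry a relay. Then $\langle B\rangle=\varrho_LM^j$, and these stations lie within $D=jd_0$ strong edges of the root of $\mathcal G'$.

Let $\phi(t)$ be the disorder averaged probability that a relay emits in $J_t$. For $r_1>0$ we take the worst initial state before averaging. The $B$ relays emit independently of each other and of the coins used in Steps 1 and 2. Applying Step 2 to the first one that emits, and then Step 1, gives for large $t$

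$$\phi(t)\ge F\big(\phi(t-D-7)\big),\qquad F(x)=c'_L\,e^{-\eta(1+2/r_2)D}\big[1-\langle(1-x)^B\rangle\big].\tag{5}$$

Here $c_L'>0$ does not depend on $D$. We have taken $r_1\le r_*$, with $r_*$ small enough that the finitely many excluded spontaneous coins all fail with probability at least $1/2$.

Choose $L$ so large that $\eta(1+2/r_2)d_0<\ln M$, then $j$ so large that $F'(0)>2$, and then $r_*$. The function $F$ is increasing, and $F(x)\ge2x$ on an interval $[0,x_*]$ that does not depend on $r_1$.

To start the recursion we need $\phi(t)>0$ on a block of $D+7$ large times.

- For $r_1=0$, there is a positive probability that the circuit outlet starts excited, the rest of the relay starts quiescent, $z$ stays refractory after firing, and the wave keeps circulating for the required time.
- For $r_1>0$, the entrance inlet fires in any three consecutive times with probability at least $r_1^2r_2$, whatever its state. The end of Step 2 and Step 1 then apply.

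Iterating (5) gives $\phi(t)\ge x_*$ for all large $t$. By translation invariance along the ring, $\sum_{t'\in J_t}\rho(t')\ge\varrho_Lx_*$. Thus $f_a\ge\varrho_Lx_*/(L+4)$, which proves Result 1.

### D. The reported finite size exponents

A separate check follows from the method of Chayes *et al.* [16]. Consider the stationary state at finite $N$ and $r_1>0$, and let $\chi=N(\langle a^2\rangle-\langle a\rangle^2)$, with averages over both time and disorder as in Ref. [4].

The time averaged activity $\bar a$ of a sample depends on $T$ only through the $Nk/2$ ratios $W_{ij}/T$, which are exponential with rate $\lambda T$. Differentiating their density gives

$$T\,\partial_Tf_a=\mathrm{Cov}\Big(\bar a,\sum_{\text{edges}}(1-\lambda W_{ij})\Big).$$

The sum has variance $Nk/2$, and $\chi\ge N\,\mathrm{Var}\,\bar a$. By the Cauchy-Schwarz inequality,

$$\chi\ge\frac{2T^2}{k}\,(\partial_Tf_a)^2.\tag{6}$$

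A scaling form $f_a=N^{-\beta/\nu d}\Phi[(T-T_c)N^{1/\nu d}]$ with non-constant $\Phi$, together with $\max\chi\sim N^{\gamma'/\nu d}$, therefore requires

$$\gamma'/\nu d\ge2\,(1/\nu d-\beta/\nu d).$$

The $r_1\to0$ estimates of Ref. [4] are $1/\nu d=0.94(8)$ and $\beta/\nu d=0.33(2)$. They make the right side larger than $1$, against $\gamma'/\nu d=0.25(2)$. These three numbers cannot be the exponents of such a scaling form.

## IV. Rare-region mechanisms

### A. Re-entrant circuits

Define

$$b_1^+=\lambda T-\ln(1-\pi)-(R-1)\ln(1-p)+\pi Rp,$$

$$b_2^+=\lambda T-\ln[(1-\pi)g]-(R-1)\ln\big(1-e^{-\lambda T/3k}\big)+\pi R.$$

**Result 2.** *For every $T>0$, large $t$ and small $r_1$,*

$$P_{sur}(t)\ge\frac{t^{-b_1^+/\kappa}}{C},\qquad \rho(t)\big|_{r_1=0}\ge\frac{t^{-b_2^+/\kappa}}{C\ln t},\qquad f_a\ge\frac{r_1^{\,b_2^+/\kappa}}{C\ln^2r_1}.\tag{7}$$

A circuit with its outlet at $o$ needs $L$ strong ring edges and two half edges. Another $(R-1)L+O(1)$ slots touch it. It suffices that these have weights below $T/3k$ and that there be no incoming shortcuts. Including the initial state in which only the outlet is excited, the probability is at least $e^{-b_2^+L}/C$.

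For a single seed less is needed, because only one neuron, or the pair of twins, fires at a time. We keep the weight condition at the twins, and elsewhere only require that no additional edge touching the circuit be strong. This has probability at least $e^{-b_1^+L}/C$.

The wave survives to time $t$ with probability at least $(1-q^{L-2})^{2(t+L)}$. Take the smallest odd $L$ with $q^{L-2}\le1/t$, so that $L=\kappa^{-1}\ln t+O(1)$. This gives the first bound. The second follows because $(L+1)\rho(t)$ bounds the probability that one of the $L+1$ sites fires.

For $r_1>0$, take the smallest odd $L$ with $q^{L-2}\le r_1$, and put $\tau=\lfloor1/(r_1(L+1))\rfloor$. Let $\Pi(t)$ be the probability that some neuron of the circuit fires at $t$. If none fires at $t$, consider three events:

- every neuron of the circuit has a successful recovery coin in the next $\tau$ steps;
- exactly one spontaneous coin of the circuit succeeds in the next $2\tau$ steps, at the outlet and in the second half;
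- the resulting wave survives until $t+2\tau$.

The first and third have probabilities bounded away from zero, and the second has probability at least $1/(CL)$. They involve different coins, so $\Pi(t+2\tau)\ge[1-\Pi(t)]/(CL)$. The time average of $\Pi$ is then at least $1/(1+CL)$. Multiplying by the probability of the circuit and dividing by $L+1$ gives the third bound.

We also have $f_a\ge r_1[1-(1+1/r_2)f_a]$, from spontaneous firing alone.

### B. Lifetime of a finite network

No other structure is substantially more durable than a circuit of the same size or total weight. The following bound uses an averaging of waiting times in the spirit of Kac's lemma [17].

**Lifetime bound.** *Take any network with $n$ neurons, symmetric non-negative weights of total $\Omega$, any initial state, and $r_1=0$. Put $n_*=\min(n,\Omega/T)$. For $\tau\ge n(n+1)$,*

$$\Pr(\text{some neuron fires at }\tau)\le\exp\big(-\tfrac12\,\tau q^{\,n_*+1}\big).\tag{8}$$

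Let $A_t$ be the set of neurons firing at $t$, and $U_t$ the set of neurons outside $A_t$ that satisfy (1). Call step $t$ *fresh* if $U_t$ contains a neuron that has been quiescent since time $0$. That neuron then fires, so at most $n$ steps are fresh.

At any other step, and for $i\in U_t$, let $s_i(t)\le t$ be the latest time at which the history $A_0,\dots,A_t$ shows $i$ to be refractory. This is one step after a firing, or the time of an earlier input that failed to fire it, or $0$ if it started refractory.

Given the history, the recovery coins of $i$ from $s_i(t)$ onwards are unconstrained, and they are independent for different $i$. The activity stops exactly when all of $U_t$ is refractory, so

$$\Pr(A_{t+1}=\emptyset\mid A_0,\dots,A_t)=q^{G_t},\qquad G_t=\sum_{i\in U_t}[t-s_i(t)].\tag{9}$$

For fixed $i$, the intervals $(s_i(t),t]$ are disjoint. Summing over the non-fresh steps $t<\tau$ gives $\sum_tG_t\le n\tau$.

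Moreover, by (1),

$$G_t\le\frac1T\sum_{i\in U_t}\sum_{j\in A_t}W_{ij}\,[t-s_i(t)].$$

Fix an edge $\{i,j\}$. Suppose it contributes at time $t$ with $j$ firing, and at $t'>t$ with $i$ firing. Then $s_j(t')\ge t+1$. All the intervals attached to this edge, in either direction, are therefore disjoint, and $\sum_tG_t\le\tau\Omega/T$.

Let $h_t$ be the left side of (9), at any step. Along every history that survives to $\tau$, Jensen's inequality applied to $\tau-n$ non-fresh steps gives

$$\sum_{t<\tau}h_t\ge(\tau-n)\,q^{\,n_*\tau/(\tau-n)}\ge\tfrac12\tau q^{\,n_*+1}.$$

Since $(1-h)e^h\le1$, the process $\mathbf 1\{A_t\ne\emptyset\}\exp\sum_{s<t}h_s$ is a supermartingale. This proves (8).

### C. Exponents of the Griffiths phase

**Result 3.** *There are rates $b_1^-$ and $b_2^-$ and a threshold $T_0$, all independent of $r_2$, with the following properties.*

*(a) If*

$$\frac{k(1-\pi)(1-p)}{\lambda T}+\frac32\pi kp<1,\tag{10}$$

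*then $b_1^->0$ and $P_{sur}(t)\le t^{-b_1^-/\kappa+o(1)}$. For $k=12$ and $\pi=0.6$, this covers all $T\ge0.41$.*

*(b) If $T>T_0$, then $b_2^->0$ and*

$$\rho(t)\big|_{r_1=0}\le Ct^{-b_2^-/\kappa},\qquad f_a\le C\,(r_1|\ln r_1|)^{\min(1,\,b_2^-/\kappa)}.\tag{11}$$

*As $T\to\infty$, $b_1^-=\lambda T-O(\ln T)$ and $b_2^-=\lambda T-O(\sqrt T)$.*

*Single seed.* Activity is confined to the *closure* of $o$. This is the smallest set containing $o$ and every neuron whose total weight to the set exceeds $T$.

Explore it one member at a time, revealing the unexplored slots and the strong incoming shortcuts of that member. A kept slot scores $\min(W/T,1)$, a rewired slot scores $\mathbf 1\{W>T\}$, and a strong incoming shortcut scores $1$.

Because shortcuts are bridges, each new member is found either through one strong shortcut or through ring edges of total weight above $T$. It thus accounts for a score of at least one, and different members use different edges.

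The score of one step is dominated by $\xi$, the sum of $k$ independent slot scores and an independent Poisson$(\pi Rp)$ variable. A closure with more than $n$ members needs a total score of at least $n$ in $n$ steps. Its probability is at most $e^{-b_1^-n}$, where

$$b_1^-=\sup_{s\ge0}\big[s-\ln\langle e^{s\xi}\rangle\big].$$

The mean of $\xi$ is the left side of (10), so $b_1^->0$ under that condition. This mean decreases with $T$, and for $k=12$, $\pi=0.6$ it is below $0.996$ at $T=0.41$. The choice $s=\lambda T$ gives $b_1^-\ge\lambda T-k\ln(2+\lambda T)-\pi R$.

By (8),

$$P_{sur}(t)\le e^{-b_1^-n}+\exp(-\tfrac12tq^{n+1})\qquad\text{for }t\ge n(n+1).$$

Taking $n=\lfloor(1-\epsilon)\kappa^{-1}\ln t\rfloor$ and then $\epsilon\to0$ proves (a).

*Arbitrary initial states.* Call a neuron *drivable* if its edges have total weight above $T$. After time $0$, the other neurons fire only spontaneously. Let $\mathcal C$ consist of $o$ and all neurons reached from it through drivable neurons.

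For a set $V$, let $\Omega(V)$ be the weight of the edges touching it and $K(V)$ the sum of its degrees. Any $n$-neuron subset of $\mathcal C$ has $\Omega\ge(n-1)T/2$.

Put $y=\sqrt{\lambda T}>1$ and $\sigma_0=\lambda(1-1/y)$, so that $\langle e^{\sigma_0W}\rangle=y$. For $\sigma<\sigma_0$ and any $j\ge0$, a union bound over connected sets $V\ni o$ gives

$$\big\langle K(\mathcal C)^je^{\sigma\Omega(\mathcal C)}\big\rangle\le C_j\sum_ne^{-(\sigma_0-\sigma)(n-1)T/2}\Big\langle\sum_{|V|=n}(2y)^{K(V)}\Big\rangle.\tag{12}$$

To bound the last average, explore from $o$, following each edge to a new neuron with probability $1/2$. Each $V$ is the outcome with probability at least $2^{-K(V)}$. Each explored neuron has degree at most $k+1$ plus a new Poisson$(\pi R)$ variable. The average is therefore at most $e^{nH}$, with

$$H=(k+1)\ln(4y)+\pi R(4y-1).$$

The series (12) converges for $\sigma=b_2^-/T$, where

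$$b_2^-=\lambda T-y-2H-2.$$

This is positive beyond some $T_0$. The same estimate shows that the expected number of $n$-neuron connected sets containing $o$ with $\Omega\ge(n-1)T/2$ tends to zero, so $\mathcal C$ is finite.

Write $K$ and $\Omega$ for their values on $\mathcal C$, and set $\mathcal T=2K^2q^{-\Omega/T-1}$. At most $2K$ neurons lie in $\mathcal C$ or next to it. If none of their spontaneous coins succeeds during the last $\tau+1$ steps, $\mathcal C$ evolves in isolation for $\tau$ steps. For $\mathcal T\le\tau<t$ and any initial state, (8) gives

$$\Pr(o\text{ fires at }t\mid\text{disorder})\le2K(\tau+1)r_1+e^{-\tau/\mathcal T}.$$

For $r_1=0$, take $\tau=t-1$. The probability is then at most $C(\mathcal T/t)^{b_2^-/\kappa}$, a bound that also holds when $t-1<\mathcal T$.

For $r_1>0$, take $\tau=\lceil\mathcal T|\ln r_1|\rceil$. At large $t$ the probability is at most $C\min(1,K\mathcal Tr_1|\ln r_1|)$. Use $\min(1,x)\le x^\omega$ with $\omega=\min(1,b_2^-/\kappa)$.

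In both cases the disorder average is finite by (12), which proves (b).

Table I collects the bounds. Each holds for every limit point of the logarithmic ratio defining the exponent.

| Behaviour | Exponent at least | Exponent at most (all $T$) |
|---|---|---|
| $P_{sur}\sim t^{-\theta}$ | $b_1^-/\kappa$, under (10) | $b_1^+/\kappa$ |
| $\rho\sim t^{-\alpha}$ | $b_2^-/\kappa$, for $T>T_0$ | $b_2^+/\kappa$ |
| $f_a\sim r_1^{1/\delta_h}$ | $\min(1,b_2^-/\kappa)$, for $T>T_0$ | $\min(1,b_2^+/\kappa)$ |

*Table I. Bounds on the decay and response exponents.*

All four rates equal $\lambda T[1+O(T^{-1/2})]$. Uniformly in $r_2$, as $T\to\infty$,

$$\theta\simeq\alpha\simeq\frac{\lambda T}{|\ln(1-r_2)|},\qquad \delta_h\simeq\max\Big\{1,\frac{|\ln(1-r_2)|}{\lambda T}\Big\}.\tag{13}$$

## V. Discussion

For the network studied in Ref. [4], the activity survives the limit $r_1\to0$ at every $T\le0.193$, whatever the recovery probability. All three reported critical thresholds, with their error bars, lie in this range. The exponents measured there are therefore not those of the absorbing transition, and Eq. (6) gives an independent reason not to read them as a new universality class.

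Two qualifications apply. The value $0.193$ assumes the original WS rule, and a different rewiring rule would require recomputing $T_p$. Also, our lower bound on $f_a$ is extremely small, so the observed peak may mark a sharp crossover or a second transition inside the active phase.

The rare-region effects proposed in Ref. [4] are confirmed. Relaxation is never faster than algebraic, and Eq. (13) gives exponents that vary with both $T$ and $r_2$. For example, take $k=12$, $\pi=0.6$, $T=0.41$ and $r_2=0.998$. Every avalanche then ends, and the number of neurons it involves has an exponential tail. Its mean duration is nevertheless infinite, because $b_1^+<6.1<\kappa$.

The bounds also constrain the transition itself. We have $T_p\le T_c\le T_0$, and neither end depends on $r_2$. Result 2 then gives $\delta_h(T_c)\to\infty$ and $\alpha(T_c)\to0$ as $r_2\to1$. For fast recovery this excludes the mean field DP values $\delta_h=2$ and $\alpha=1$. More generally, no single finite value of $\delta_h$ describes the transition for all $r_2$.

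We have not determined the exact value of $T_c$ or the critical exponents. At slow recovery our bounds prove the algebraic tails, but they do not decide whether the response is sublinear just above $T_c$.
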